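\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=29mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\RR{\mathbb R}\def\PP{\mathbb P}\def\EE{\mathbb E}\def\QQ{\mathbb Q}
\def\al{\alpha}\def\ga{\gamma}\def\de{\delta}\def\ep{\varepsilon}\def\la{\lambda}
\def\cT{\mathcal T}\def\cS{\mathcal S}\def\cN{\mathcal N}\def\cP{\mathcal P}\def\cF{\mathcal F}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dima}{dim_A}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tan}{Tan}

\begin{document}
\title[Uniform dimension results for inverse images]{Uniform dimension results for the inverse images of stable and Markov processes in every dimension}
\author{Claude}
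\date{Autonomous unpublished manuscript}

\begin{abstract}
The known uniform dimension theorems for inverse images of stable processes require the process to hit points. We prove such a theorem for every index $\al\in(0,2]$ and every dimension $d$, for stable processes and for Markov processes with comparable transition densities. Outside a single null event, $\dim X^{-1}(F)=1-(d-s)/\al$ for every Ahlfors $s$-regular set $F$ through the starting point whose tangent sets have entropy exponent less than $s-d+\al$. This threshold is optimal. For $s>d-\al$ the result covers all $C^1$ submanifolds and all $C^1$ images of self-similar sets with the open set condition. We also extend Kaufman's two uniform theorems to $g\circ X$, simultaneously for all $C^1$ submersions $g$. The class $C^1$ cannot be enlarged to Lipschitz.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=\{X(t),t\ge0,\PP^x\}$ be a Hunt process in $\RR^d$ with infinite lifetime and transition densities $p_t(x,y)$. Fix $\al\in(0,2]$ and put $\ga=d-\al$. We write $B(y,r)$ for closed balls and $|A|$ for Lebesgue measure. Throughout we assume that, for all $x\in\RR^d$ and $0<t\le2$,
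\begin{itemize}
\item[(A1)] $\PP^x(X(t)\in A)\le c\,t^{-d/\al}\sup_y|A\cap B(y,t^{1/\al})|$ for all Borel sets $A$;
\item[(A2)] $\PP^x(\sup_{u\le t}|X(u)-x|>Rt^{1/\al})\le\eta(R)$, where $\eta(R)\to0$ as $R\to\infty$;
\item[(A3)] $p_t(x,y)\ge c_R\,t^{-d/\al}$ if $|x-y|\le Rt^{1/\al}$, where $c_R>0$ for every $R$.
\end{itemize}
The main examples are Brownian motion and the strictly $\al$-stable L\'evy processes with everywhere positive densities. For these, (A2) and (A3) follow by scaling. So does (A1), because removing the large jumps from $X(1)$ leaves a variable with a Schwartz density. The assumptions also follow from the usual two-sided heat kernel bounds, so they hold for uniformly elliptic diffusions in divergence form \cite{Ar} and for the stable-like processes of \cite{CK}. We call $X$ \emph{recurrent} if it a.s.\ visits every nonempty open set at arbitrarily large times.

We are interested in the formula
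\begin{equation}\label{formula}
\dim X^{-1}(F)=1-\frac{d-\dim F}{\al},\qquad X^{-1}(F)=\{t\ge0:X(t)\in F\},
\end{equation}
where $\dim$ is Hausdorff dimension $\dimh$ or packing dimension $\dimp$. For a stable process on the line and a fixed set $F$, the Hausdorff version goes back to Hawkes \cite{Ha}. Shiozawa and Wang \cite{SW} treat fixed sets for symmetric Markov processes. A \emph{uniform} result asserts \eqref{formula} for many sets outside one null event, so that $F$ may depend on the path. Kaufman \cite{K85} proved the Hausdorff version for all Borel sets and linear Brownian motion. Song, Xiao and Yang \cite{SXY} did so for strictly stable processes with $\al>d=1$. Park, Xiao and Yang \cite{PXY} obtained both versions for a class of symmetric L\'evy processes on the line.

All these uniform results concern processes that hit points. If $X$ is stable and $\al\le d$, its range is Lebesgue null, and \eqref{formula} fails for the complement of the range. In particular, the extension to the Cauchy process suggested in \cite[Section 4]{SXY} does not hold for all Borel sets. For $\al<d$ the formula also fails for the range itself. The question is therefore which sets do obey \eqref{formula} simultaneously. It was raised for $\al<d=1$ in \cite[Section 1]{SXY}, where certain families of self-similar sets are proposed as candidates.

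Our answer is that a regular set can be in special position relative to the path only if it has many different tangents. We need some notation. For nonempty sets $S,T\subset\RR^d$ let
\[
D(S,T)=\sup_{|z|\le4}\big|\dist(z,S)-\dist(z,T)\big|.
\]
For a family $\cT$ of such sets, let $N_\ep(\cT)$ be the least size of an $\ep$-net $\cN\subset\cT$ for $D$, and define the \emph{entropy exponent}
\[
h(\cT)=\limsup_{\ep\to0}\frac{\log^+\log N_\ep(\cT)}{\log(1/\ep)}.
\]
We say that $S_j\to T$ if $\dist(\cdot,S_j)\to\dist(\cdot,T)$ locally uniformly. For $y\in F$, let $\Tan(F,y)$ consist of the closed sets that are limits of $(F-y)/r_j$ with $r_j\to0$. For compact $F$, let $\Tan(F)$ consist of the closed limits of $(F-y_j)/r_j$ with $y_j\in F$ and $r_j\to0$. These are the weak tangents, or microsets, of \cite{Fu,Fr}. Put
\[
h_0(F)=\sup_{y\in F}h(\Tan(F,y)),\qquad h(F)=h(\Tan(F)),
\]
so that $h_0(F)\le h(F)$ for compact $F$. Next let
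\[
V_F(y,R,r)=\big|\{z\in B(y,R):\dist(z,F)\le r\}\big|.
\]
The Assouad dimension $\dima F$ is the infimum of the $s\ge0$ for which $V_F(y,R,r)\le CR^sr^{d-s}$ for some $C$, all $y$ and all $0<r\le R\le1$. A compact set $F$ is \emph{$s$-regular} if it carries a measure $\mu$ with $\mu(B(y,r))\asymp r^s$ for $y\in F$ and $r\le1$. Such a set has Hausdorff, packing and Assouad dimension $s$.

\begin{theorem}\label{main}
For every $x\in\RR^d$, the following statements hold $\PP^x$-a.s.
\begin{itemize}
\item[(a)] For every nonempty set $F\subset\RR^d$,
\[
\dimp X^{-1}(F)\le\max\Big\{1-\frac{d-\dima F}{\al},\ \frac{h_0(F)}{\al}\Big\}.
\]
\item[(b)] For every $s>0$ and every $s$-regular set $F$ with $x\in F$ and $h(F)<s-d+\al$,
\[
\dimh X^{-1}(F)=\dimp X^{-1}(F)=1-\frac{d-s}{\al}.
\]
If $X$ is recurrent, the condition $x\in F$ can be dropped.
\end{itemize}
\end{theorem}

No family of sets is fixed in advance. Counting unions of $\ep$-cubes shows that $h(F)\le s$ for every $s$-regular $F$. Hence the entropy condition is automatic when $\al>d$, and becomes a restriction as soon as $\al\le d$. For the symmetric Cauchy process and for planar Brownian motion, (b) gives \eqref{formula} for all regular sets with $h(F)<\dim F$. Many natural sets have entropy exponent zero.

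\begin{corollary}\label{cor}
$\PP^x$-a.s., the bound $\dimp X^{-1}(F)\le(1-(d-s)/\al)^+$ holds for all of the following sets at once:
\begin{itemize}
\item[(i)] $F=f(K)$, where $K\subset\RR^k$ is self-similar of dimension $s>0$ with the open set condition, and $f$ is a $C^1$ embedding of a neighbourhood of $K$ into $\RR^d$;
\item[(ii)] $C^1$ submanifolds of dimension $s\ge1$;
\item[(iii)] boundaries of convex bodies, with $s=d-1$.
\end{itemize}
In cases {\rm(i)} and {\rm(ii)}, equality holds for both $\dimh$ and $\dimp$ if either $x\in F$ or $X$ is recurrent.
\end{corollary}

Part (i) confirms the suggestion of \cite{SXY} for all these self-similar sets and their $C^1$ images together. For Brownian motion in $\RR^3$, part (ii) says that the times spent on any $C^1$ curve have dimension $0$. The times spent on any $C^1$ surface have dimension at most $1/2$, with equality if the surface contains the starting point.

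Our estimates are uniform over the fibres of a smooth map. This gives a theorem for arbitrary Borel sets. A \emph{submersion} is a $C^1$ map whose derivative is everywhere onto.

\begin{theorem}\label{subm}
$\PP^x$-a.s., for every submersion $g:\RR^d\to\RR^k$, every $F\subset\RR^k$ and $\dim\in\{\dimh,\dimp\}$,
\begin{equation}\label{gX}
\dim\,(g\circ X)^{-1}(F)\le\Big(1-\frac k\al\Big)^++\frac{\dim F}{\al}.
\end{equation}
If $k<\al$ and $X$ is recurrent, equality holds for every nonempty Borel set $F\subset g(\RR^d)$.
\end{theorem}

The case $d=k=1$, $g=\mathrm{id}$ contains the theorems of \cite{K85,SXY}. It extends them, with their packing versions, to recurrent Markov processes satisfying (A1)--(A3), as asked in \cite[Section 4]{SXY}. For $k\ge\al$, take $F=g(X(E))$ in \eqref{gX} and use the bound $\dim X(E)\le\al\dim E$ for stable processes \cite{HP,PT}. For such processes we find that a.s.
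\[
\dim g(X(E))=\al\dim E\quad\text{for all Borel sets $E$ and all submersions }g:\RR^d\to\RR^k.
\]
For planar Brownian motion and $g=\mathrm{id}$ this is Kaufman's doubling theorem \cite{K69}. See \cite{SXXZ} for images of Markov processes.

Neither the entropy threshold nor the smoothness class can be improved.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(a)] Let $\al<d$, $0<s<d$ and $(s-d+\al)^+<a_1<a_2<\min\{s,\al\}$. Then $\PP^x$-a.s.\ there is an $s$-regular set $F\ni x$ with $h(F)\le a_2$ and $\dimh X^{-1}(F)\ge a_1/\al$.
\item[(b)] Let $k$ be an integer with $\al\le k<d$, and let $\ep>0$. Then $\PP^x$-a.s.\ there is a Lipschitz map $\RR^k\to\RR^{d-k}$ whose graph $\Gamma$ satisfies $\dimh X^{-1}(\Gamma)\ge1-\ep$.
\end{itemize}
\end{theorem}

The closest earlier results that we know concern a prescribed family of targets. Bass and Khoshnevisan \cite{BK} used metric entropy to control Brownian local times on families of curves. Shmerkin and Suomala \cite{SS} proved intersection theorems that are uniform over parametrized families, including self-similar sets, for fractal percolation and related models. Intersections of the Brownian graph with all H\"older graphs are studied in \cite{ABMP}, and Assouad dimension enters the uniform theory in \cite{BP}. We borrow chaining from this line of work. The passage from linear to $C^1$ statements by working at one fixed resolution is an idea of Hochman and Shmerkin \cite{HS}.

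The sets in Theorem \ref{main} form a class far too large for a union bound. We therefore use chaining only inside one block of scales, where the tangents of $F$ reduce to a finite list, and then iterate the block. For the upper bound the iteration is a new covering principle, Proposition \ref{cover}, in which each piece of path receives a weight that is known when the piece starts. For the lower bound we construct time intervals that are good for every member of the list, by a recursion of Pakes--Dekking type \cite{PD}. There are only countably many lists, and this produces the single null event. No local times are used.

\section{Proof of the upper bound}

For $r\le1$, the process $r^{-1}X(r^\al\,\cdot)$ satisfies (A1)--(A3) with the same constants. So an estimate at scale $1$ that depends only on these constants holds at every smaller scale and from every starting point. We use this without further comment. This section does not use (A3).

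We shall consider families $\cT$ of nonempty closed sets satisfying one of the following conditions, for all $T\in\cT$ and $0<r\le R$:
\begin{align}
V_T(z,R,r)&\le C_0R^sr^{d-s}\quad\text{for all }z\in\RR^d,\label{U}\\
V_T(z,R,r)&\ge\kappa R^sr^{d-s}\quad\text{for all }z\in T.\label{L}
\end{align}

\begin{lemma}\label{tan}
Let $\cS=\Tan(F,y)$, or let $F$ be compact and $\cS=\Tan(F)$. Put $\cT=\{T+u:T\in\cS,\ |u|\le1\}$.
\begin{itemize}
\item[(1)] $h(\cT)\le h(\cS)$.
\item[(2)] If $\dima F<s$, then $\cT$ satisfies \eqref{U}. If $F$ is $s$-regular, then $\cT$ satisfies \eqref{L}.
\item[(3)] Let $\ep>0$. For all small $r$ and all $z$ with $|z-y|\le r$ (respectively, $\dist(z,F)\le r$), there is $T\in\cT$ with $D((F-z)/r,T)\le\ep$.
\end{itemize}
\end{lemma}

\begin{proof}
The family $\cS$ is invariant under dilations, so an $\ep/4$-net of $\cS$ yields a net of the same size and precision $\ep/2$ on $B(0,5)$. Hence $N_\ep(\cT)\le C\ep^{-d}N_{\ep/4}(\cS)$, which gives (1). In (2), the volume bounds hold for $F$ at small scales and are scale invariant. They pass to limits with a change of constants. Finally, every sequence of sets containing $0$ has a convergent subsequence, by the Arzel\`a--Ascoli theorem. This gives (3).
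\end{proof}

For $0<r\le1$ and a stopping time $\sigma$, the \emph{$r$-piece} starting at $\sigma$ is the interval $[\sigma,\sigma')$, where
\[
\sigma'=\inf\{t>\sigma:|X(t)-X(\sigma)|>r\}\wedge(\sigma+r^\al).
\]
Repeating the construction from $\sigma'$ gives the \emph{consecutive} $r$-pieces. They do not accumulate, since the paths have left limits. We say that a piece starts at time $\sigma$ and at the point $X(\sigma)$.

\begin{lemma}\label{count}
Let $T$ satisfy \eqref{U} with $s>\ga$, and let $0<r\le\rho\le1$. Let $Y$ be the number of consecutive $r$-pieces from time $0$ that start before time $\rho^\al$ and within distance $4r$ of $T$. Then $\EE^xe^{Y/K}\le e$ for all $x$, where $K=C(\rho/r)^{s-\ga}$ and $C$ depends only on $s$, $C_0$ and the constants in {\rm(A1)}, {\rm(A2)}.
\end{lemma}

\begin{proof}
By (A2), each piece has conditional expected length at least $cr^\al$. During a counted piece, $X$ stays within $5r$ of $T$. By (A1) and \eqref{U},
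\[
cr^\al\,\EE^xY\le\int_0^{2\rho^\al}\PP^x(\dist(X(t),T)\le5r)\,dt
\le r^\al+C\int_{r^\al}^{2\rho^\al}\Big(\frac r{t^{1/\al}}\Big)^{d-s}dt\le Cr^\al\Big(\frac\rho r\Big)^{s-\ga}.
\]
So $\sup_x\PP^x(Y>n)\le1/2$ for an integer $n\le C(\rho/r)^{s-\ga}$. The strong Markov property at the start of the $(jn+1)$-th counted piece gives $\PP^x(Y>jn)\le2^{-j}$ by induction. The lemma follows.
\end{proof}

The next lemma treats one block of scales. Let $[0,\zeta)$ be the $1$-piece starting at time $0$.

\begin{lemma}\label{chain}
Let $\cT$ satisfy \eqref{U} and let $a>\max\{s-\ga,h(\cT)\}$. There is $\la\le1/2$, with $1/\la$ an integer, for which the following holds. Let $\cN_m$ be a $\la^m/3$-net of $\cT$ of minimal size. Let $Z_m$ be the maximum, over $T\in\cN_m$, of the number of consecutive $\la^m$-pieces from time $0$ that start before $\zeta$ and within $4\la^m$ of $X(0)+T$. Then, for all $q,m\ge1$ and all $x$,
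\[
\|Z_m\|_{L^q(\PP^x)}\le C_q\,m\,\la^{-am}.
\]
\end{lemma}

\begin{proof}
Increase $s$, if necessary, so that $0<s-\ga<a$. Choose $\la$ so small that Lemma \ref{count} holds with $K=\la^{-a}$ whenever $r=\la\rho$. Put $Z_0=1$.

Fix $m\ge0$ and $T\in\cN_{m+1}$. Let $[\sigma_i,\sigma_{i+1})$ be the consecutive $\la^m$-pieces from time $0$. Let $\chi_i$ be the indicator that $\sigma_i<\zeta$ and $\dist(X(\sigma_i),x+T)\le3\la^m$. Let $Y_i$ be the number of $\la^{m+1}$-pieces that start during $[\sigma_i,\sigma_{i+1})$ and within $4\la^{m+1}$ of $x+T$.

Since $\la^m+4\la^{m+1}\le3\la^m$, the count for $T$ in the definition of $Z_{m+1}$ is at most $\sum_i\chi_iY_i$. Before $\zeta$ the path stays in $B(x,1)$. So approximating $T$ by a member of $\cN_m$ shows that $\sum_i\chi_i\le Z_m$.

The variable $\chi_i$ is $\cF_{\sigma_i}$-measurable and $Y_i$ is $\cF_{\sigma_{i+1}}$-measurable. Apply Lemma \ref{count} from the first start of a $\la^{m+1}$-piece at or after $\sigma_i$. It gives $\EE^x[e^{Y_i/K}\mid\cF_{\sigma_i}]\le e$. Therefore $\exp\sum_{i<n}\chi_i(Y_i/K-1)$ is a supermartingale, and
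\[
\PP^x\Big(\sum_i\chi_iY_i>K\Big(\sum_i\chi_i+u\Big)\Big)\le e^{-u},\qquad u>0.
\]
A union bound over $T$ yields $Z_{m+1}\le K(Z_m+\log\#\cN_{m+1}+\xi)$, where $\xi\ge0$ and $\PP^x(\xi>u)\le e^{-u}$. Since $h(\cT)<a$, we have $\log\#\cN_{m+1}\le C\la^{-am}$. Hence
\[
\la^{a(m+1)}\|Z_{m+1}\|_q\le\la^{am}\|Z_m\|_q+C_q ,
\]
and the lemma follows by induction.
\end{proof}

A \emph{list} is a finite family $\cP$ of finite nonempty subsets of $\QQ^d$. There are countably many lists, and every nonempty set can be approximated in $D$ by finite subsets of $\QQ^d$. Given $\de$, $\cP$, a nonempty set $F$ and integers $n>n_0\ge0$, let $F[n_0,n]$ be the set of points $y$ with the following two properties:
\begin{itemize}
\item $\dist(y,F)\le\de^n$;
\item whenever $n_0\le j<n$ and $|z-y|\le\de^j$, there is $P\in\cP$ with $D((F-z)/\de^j,P)\le\de$.
\end{itemize}
Here is the covering principle.

\begin{proposition}\label{cover}
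Let $\cT$ satisfy \eqref{U} and let $a>\max\{s-\ga,h(\cT)\}$. There are $\de\le1/2$, with $1/\de$ an integer, and a list $\cP$ such that:
\begin{itemize}
\item[(1)] every $T\in\cT$ satisfies $D(T,P)\le2\de/3$ for some $P\in\cP$;
\item[(2)] $\PP^x$-a.s., for all $\tau>0$ and $n_0\ge0$ there is $C<\infty$ such that, for all nonempty $F$ and all $n>n_0$, the set $\{t\le\tau:X(t)\in F[n_0,n]\}$ can be covered by $C\de^{-an}$ intervals of length $\de^{\al n}$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose $a_1$ with $\max\{s-\ga,h(\cT)\}<a_1<a$. Then choose $p\ge1$ so large that $\theta=a_1+(\al+2)/p$ satisfies $(1+1/p)\theta+1/p<a$. Apply Lemma \ref{chain} with $a_1$, and put $\de=\la^m$, where $m$ is large. Form $\cP$ by replacing each member of $\cN_m$ by a finite subset of $\QQ^d$ within $\de/3$ of it. Then (1) holds.

\emph{The tree and its weights.} The nodes of level $0$ are the consecutive $1$-pieces from time $0$. Let $[\sigma,\sigma')$ be a node of level $j$. Its children are those consecutive $\de^{j+1}$-pieces from time $\sigma$ that start before $\sigma'$. We do not truncate the last child. Thus the children cover their parent, and the subtree below a node depends only on the path after that node starts.

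Let $\sigma_1<\sigma_2<\cdots$ be the starting times of the children. Say that child $i$ \emph{fits} $P\in\cP$ if
\[
\dist\big((X(\sigma_i)-X(\sigma))/\de^j,\,P\big)\le3\de .
\]
Give child $i$ the weight
\[
w_i=1\vee\max_{P\in\cP}\#\{l\le i:\text{child $l$ fits }P\}.
\]
This weight is known at time $\sigma_i$. For each $P$, the $l$-th child that fits $P$ has weight at least $l$. Hence, for large $m$,
\begin{equation}\label{kraft}
\sum_{i\text{ fits }P}w_i^{-1-1/p}\le1+p\le\de^{-1/p}\qquad\text{for every }P\in\cP.
\end{equation}

Let $N$ be the number of children. Lemma \ref{count} with $T=\RR^d$ and $s=d$ gives $\|N\|_2\le C\de^{-\al}$. After rescaling, every $w_i$ is at most $1\vee Z_m$. So Lemma \ref{chain} and the Cauchy--Schwarz inequality give, for large $m$,
\begin{equation}\label{moment}
\EE^x\Big[\sum_iw_i^p\,\Big|\,\cF_\sigma\Big]\le Cm^p\de^{-\al-a_1p}\le\de^{-\al-1-a_1p}.
\end{equation}
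We now fix such an $m$.

For a node $v$, let $W(v)$ be the product of the weights along the chain from its ancestor of level $0$ down to $v$. Apply \eqref{moment} and the strong Markov property at the start of each child. Below a given node of level $0$, we obtain
\[
\EE^x\sum_{v\text{ of level }n}W(v)^p\le\de^{-n(\al+1+a_1p)}.
\]
Thus some such $v$ has $W(v)>\de^{-\theta n}$ with probability at most $\de^n$. By the Borel--Cantelli lemma, a.s.\ for every $\tau$ there is $C$ such that
\begin{equation}\label{W}
W(v)\le C\de^{-\theta n}
\end{equation}
for all $n$ and all nodes $v$ of level $n$ whose ancestor of level $0$ meets $[0,\tau]$. This event does not involve $F$.

\emph{The covering.} Fix $F$, $n_0$ and $n$. For each $t\le\tau$ with $X(t)\in F[n_0,n]$, choose a chain of nodes of levels $0,\dots,n$ that all contain $t$. Call the nodes of these chains marked.

Let $[\sigma,\sigma')$ be a marked node of level $j$, where $n_0\le j<n$. The point $X(\sigma)$ is within $\de^j$ of a point of $F[n_0,n]$. So $D((F-X(\sigma))/\de^j,P)\le\de$ for some $P\in\cP$. Every marked child starts within $\de^{j+1}+\de^n\le2\de^{j+1}$ of $F$ and within $\de^j$ of $X(\sigma)$. Hence all marked children fit this same $P$.

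Iterating \eqref{kraft}, we get
\[
\sum_{v\text{ marked, of level }n}W(v)^{-1-1/p}\le C'\de^{-n/p},
\]
where $C'$ is the number of nodes of level $n_0$ whose ancestor of level $0$ meets $[0,\tau]$. By \eqref{W}, there are at most $C''\de^{-n((1+1/p)\theta+1/p)}\le C''\de^{-an}$ marked nodes of level $n$. Each has length at most $\de^{\al n}$, which proves (2).
\end{proof}

Statement (2) concerns only the triple $(\de,\cP,a)$. We work from now on on one event of probability one, on which it holds for all triples with rational $a$ that arise from some $\cT$.

\begin{proof}[Proof of Theorem \ref{main}: upper bound]
Let $s>\dima F$, and let $a>\max\{s-\ga,h_0(F)\}$ be rational. For $y\in F$, apply Proposition \ref{cover} to the family built from $\Tan(F,y)$ in Lemma \ref{tan}. By part (3) of that lemma with $\ep=\de/3$, there is $n_0$ such that $y\in\bigcap_{n>n_0}F[n_0,n]$.

Only countably many triples $(\de,\cP,n_0)$ occur as $y$ varies. For each of them and each $\tau$, the set $\{t\le\tau:X(t)\in\bigcap_nF[n_0,n]\}$ has upper box dimension at most $a/\al$. Hence $\dimp X^{-1}(F)\le a/\al$. Letting $s$ and $a$ decrease proves (a), and with it the upper bound in (b).
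\end{proof}

\begin{proof}[Proof of Theorem \ref{subm}: upper bound]
Write $F_v=g^{-1}(v)$, and let $U$ be a ball. By the implicit function theorem and the uniform continuity of $Dg$ on compact sets, there is $c>0$ such that the following hold for each $\ep>0$, all small $r$, all $z\in U$ and all $v\in\RR^k$:
\begin{itemize}
\item[(G1)] if $|g(z)-v|\le cr$, then $\dist(z,F_v)\le r$;
\item[(G2)] if $\dist(z,F_v)\le2r$, then $(F_v-z)/r$ is within $D$-distance $\ep$ of an affine $(d-k)$-plane through a point of $(F_v-z)/r$ nearest to $0$.
\end{itemize}
Let $\cT$ be the family of affine $(d-k)$-planes meeting $B(0,2)$. It satisfies \eqref{U} with $s=d-k$, and $h(\cT)=0$. Apply Proposition \ref{cover} with a rational $a>(\al-k)^+$.

Given $\tau$, let $U$ contain the $1$-neighbourhood of $X([0,\tau])$. By (G1) and (G2), there is $n_0$ with the following property. If $n>n_0$, $t\le\tau$ and $|g(X(t))-v|\le c\de^n$, then $X(t)\in F_v[n_0,n]$. Consequently, for every ball $B\subset\RR^k$ of small radius $r$, the set $(g\circ X)^{-1}(B)\cap[0,\tau]$ is covered by $Cr^{-a}$ intervals of length $r^\al$. The constant $C$ does not depend on $B$.

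A cover of $F$ by small balls of radii $r_i$ therefore gives a cover of $(g\circ X)^{-1}(F)\cap[0,\tau]$ by intervals $I$ with
\[
\sum|I|^{(a+\beta)/\al}\le C\sum_ir_i^\beta\qquad\text{for every }\beta>0.
\]
This bounds the Hausdorff dimension by $(a+\dimh F)/\al$. Covers by equal balls give the same bound for upper box dimension, and countable decompositions of $F$ then give it for $\dimp$. Let $a\downarrow(\al-k)^+$ and $\tau\uparrow\infty$.
\end{proof}

\section{Proof of the lower bound}

We use the following form of Chernoff's inequality. Suppose that variables $Y_i\in[0,b]$ are revealed in turn, and that we decide whether to select $Y_i$ before it is revealed. If each selected variable has conditional mean at least $2\mu$, then
\begin{equation}\label{cher}
\PP\big(\text{at least $n$ are selected, and the first $n$ of them have sum}<n\mu\big)\le e^{-n\mu/(4b)}.
\end{equation}
Indeed, the conditional expectation of $e^{-Y_i/b}$ is at most $\exp(-2(1-e^{-1})\mu/b)\le e^{-5\mu/(4b)}$.

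Let $L,M\ge2$ be integers, put $\de=L^{-1/\al}$, and let $\cP$ be a list. An interval $I=[\sigma,\sigma+r^\al)$ is said to have \emph{scale} $r$. In this section its \emph{children} are its $L$ subintervals of equal length, which have scale $\de r$. A child $J$ with left endpoint $t_J$ has \emph{position} $z_J=(X(t_J)-X(\sigma))/r$. It \emph{matches} $P\in\cP$ if $|z_J|\le4$ and $\dist(z_J,P)\le\de/4$.

Every interval is $0$-good. An interval is $(j+1)$-good if, for every $P\in\cP$, at least $M$ of its children are $j$-good and match $P$. It is \emph{good} if it is $j$-good for all $j$. These conditions become stronger as $j$ grows, and there are finitely many children. So a good interval has, for every $P\in\cP$, at least $M$ good children that match $P$.

\begin{proposition}\label{good}
Let $\cT$ satisfy \eqref{L}, let every $T\in\cT$ meet $B(0,1)$, and suppose that $h(\cT)<s-\ga$. Let $a'<s-\ga$. There is a triple $(L,M,\cP)$, with $L$ as large as we wish and $M\ge\de^{-a'}$, such that:
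\begin{itemize}
\item[(1)] every $T\in\cT$ satisfies $D(T,P)\le\de/4$ for some $P\in\cP$;
\item[(2)] $\inf_{x\in\RR^d,\,0<r\le1}\PP^x\big([0,r^\al)\text{ is good}\big)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix $a$ with $\max\{a',h(\cT)\}<a<s-\ga$. Let $b$ be a large even integer, and put $\la=b^{-1/\al}\le1/2$. Let $\cN_k$ be a $\la^k/8$-net of $\cT$ of minimal size. Then
\begin{equation}\label{ent}
\log\#\cN_k=o(\la^{-ak})\qquad(k\to\infty).
\end{equation}
The intervals of generation $k$ are the $b$-adic subintervals $I$ of $[0,1)$ of length $b^{-k}$. For these write $z_I=X(t_I)-x$, where $t_I$ is the left endpoint.

\emph{Step 1: one block.} We claim that there are $k_0$ and $c_0>0$, independent of $x$, such that for every $m\ge k_0$ the following event has probability at least $c_0$:
\begin{equation}\label{block}
\begin{gathered}
\text{for each }T\in\cN_m,\text{ at least }\la^{-am}\text{ intervals $I$ of generation $m$}\\
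\text{satisfy }|z_I|\le4\text{ and }\dist(z_I,T)\le\la^m/8 .
\end{gathered}
\end{equation}

Put $t_0=b^{-k_0}$, and number the intervals of generation $k_0$ from $1$ to $b^{k_0}$. Call the even-numbered ones, and all their $b$-adic subintervals, \emph{active}. Define a probability measure $Q=\Phi\cdot\PP^x$ by
\[
\Phi=\prod_{j\text{ odd},\ j<b^{k_0}}\frac{\mathbf 1\{|X(jt_0)-x|\le2\}}{|B(0,2)|\;p_{t_0}\big(X((j-1)t_0),X(jt_0)\big)} .
\]
Under $Q$, the positions $z_I$ of the active intervals of generation $k_0$ are independent and uniform on $B(0,2)$. During each active interval the process has its original conditional law given the past.

For $k\ge k_0$ let $R_k=2+\sum_{k_0\le j<k}\la^j\le4$. Call an active interval $I$ of generation $k$ \emph{close to} $T$ if $|z_I|\le R_k$ and $\dist(z_I,T)\le\la^k/8$. Let $E_k$ be the event that each $T\in\cN_k$ has at least $\la^{-ak}$ such intervals.

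By \eqref{L}, each of the $b^{k_0}/2$ active intervals of generation $k_0$ is close to a given $T$ with $Q$-probability at least $c\la^{k_0(d-s)}$. Since $b\la^{d-s}=\la^{-(s-\ga)}$, inequality \eqref{cher} gives, for large $k_0$,
\[
Q(E_{k_0}^c)\le\#\cN_{k_0}\exp(-\la^{-ak_0}).
\]

Now let $T\in\cN_{k+1}$, and choose $T'\in\cN_k$ with $D(T,T')\le\la^k/8$. Select the intervals $I$ of generation $k$ that are close to $T'$. For such an $I$ there is $y\in T$ with $|y-z_I|\le\la^k/4$. By \eqref{L}, the set
\[
\{z\in B(y,\la^k/2):\dist(z,T)\le\la^{k+1}/8\}
\]
has volume at least $c\la^{kd}\la^{d-s}$, and it lies in $B(z_I,\la^k)$.

Let $Y_I\le b$ be the number of subintervals of $I$ of generation $k+1$ that are close to $T$. Apply (A3) to the $b/2$ subintervals in the second half of $I$. Given $\cF_{t_I}$, the mean of $Y_I$ is at least $c\la^{-(s-\ga)}$, where $c$ does not depend on $b$, $k$ or $k_0$. We fix $b$, before $k_0$, so large that this is at least $2\la^{-a}$. Then \eqref{cher} with $n=\lceil\la^{-ak}\rceil$ gives
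\[
Q(E_k\setminus E_{k+1})\le\#\cN_{k+1}\exp\big(-\la^{-a(k+1)}/(4b)\big).
\]
By \eqref{ent}, we can fix $k_0$ so that $Q(\bigcap_{k\ge k_0}E_k)\ge3/4$.

By (A2), there is $R$ such that the event $G=\{|X(jt_0)-x|\le R\text{ for all even }j\le b^{k_0}\}$ has $Q(G)\ge3/4$. By (A3), $\Phi$ is at most a constant $C$ on $G$. Hence $\PP^x(\bigcap_kE_k)\ge1/(2C)$, which proves the claim.

\emph{Step 2: iteration.} For large $m$ put $L=b^m$, so that $\de=\la^m$, and let $M=\lceil c_0\de^{-a}/4\rceil$. Then $M\ge\de^{-a'}$. Form $\cP$ by replacing each member of $\cN_m$ by a finite subset of $\QQ^d$ within $\de/8$ of it. Then (1) holds. By Step 1, with probability at least $c_0$ every $P\in\cP$ is matched by at least $\de^{-a}$ children.

Let $q_j=\inf_{x,r}\PP^x([0,r^\al)\text{ is $j$-good})$, and suppose that $q_j\ge c_0/2$. Whether a child matches $P$ is known at its left endpoint. Given the past up to that time, the child is $j$-good with probability at least $c_0/2$, and this is decided by its right endpoint. Apply \eqref{cher} to the children matching $P$, with $\mu=c_0/4$, and sum over $P$. By \eqref{ent},
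\begin{equation}\label{rec}
q_{j+1}\ge c_0-\#\cP\,\exp(-c_0\de^{-a}/16)\ge3c_0/4,
\end{equation}
provided $m$ exceeds a bound that does not depend on $j$. Since $q_0=1$, induction proves (2).
\end{proof}

Statement (2) concerns only the triple $(L,M,\cP)$, and there are countably many triples. Hence, outside a single null event, both of the following hold for every triple that satisfies (2).
\begin{itemize}
\item[(R1)] The interval $[0,n^{-\al})$ is good for infinitely many integers $n$.
\item[(R2)] If $X$ is recurrent, then for every nonempty open set $O$ and every integer $n\ge1$ there is a good interval $[\sigma,\sigma+n^{-\al})$ with $X(\sigma)\in O$.
\end{itemize}
Indeed, the event in (R1) belongs to $\cF_{0+}$ and has positive probability, so Blumenthal's zero-one law applies. For (R2), consider successive visits, at least one unit of time apart, to a closed rational ball in $O$. Then use the conditional Borel--Cantelli lemma.

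The next lemma is deterministic.

\begin{lemma}\label{tree}
Let $\cT$ and $(L,M,\cP)$ be as in Proposition \ref{good}, with $\de\le1/2$. Let $I=[\sigma,\sigma+r^\al)$ be good, and let $F$ be a closed set with $\dist(X(\sigma),F)\le r$. Suppose that, whenever $\rho\le r$, $z\in B(X(\sigma),8r)$ and $\dist(z,F)\le\rho$, the set $(F-z)/\rho$ is within $\de/4$ of a member of $\cT$.

Then $I$ is the root of a tree of intervals in which each node has $M$ children, and each node $J$ of depth $n$ satisfies $\dist(X(t_J),F)\le\de^nr$. The probability measure $\n u_F$ that gives mass $M^{-n}$ to each node of depth $n$ is carried by $X^{-1}(F)$.
\end{lemma}

\begin{proof}
Suppose that $J$ is a good node of scale $\rho=\de^nr$, with $\dist(X(t_J),F)\le\rho$ and $|X(t_J)-X(\sigma)|\le4r\sum_{j<n}\de^j$. Then $(F-X(t_J))/\rho$ is within $\de/2$ of some $P\in\cP$. A child matching $P$ starts within $\de\rho$ of $F$. So $J$ has at least $M$ good children that start within $\de\rho$ of $F$ and within $4\rho$ of $X(t_J)$. Keep the first $M$ children with these properties, and continue.

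Along each branch, the left endpoints increase to a limit $t$. If $X$ is continuous at $t$, then $X(t)\in F$. There are only countably many jump times, and $\nu_F$ has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}: lower bound]
Let $F$ be as in (b), and let $a'<s-\ga$. By Lemma \ref{tan}, Proposition \ref{good} applies to the family built from $\Tan(F)$. Moreover, the approximation hypothesis of Lemma \ref{tree} holds for all small $r$. By (R1) if $x\in F$, or by (R2) if $X$ is recurrent, there is a good interval of arbitrarily small scale $r$ that starts within $r$ of $F$.

The measure $\nu_F$ gives mass at most $M^{-n}$ to each of the $L^n$ equal subintervals of this interval. The mass distribution principle yields
\[
\dimh X^{-1}(F)\ge\frac{\log M}{\log L}\ge\frac{a'}\al .
\]
Letting $a'\uparrow s-\ga$ completes the proof of Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subm}: lower bound]
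Here $k=1<\al$. Let $\cT$ be the family of affine hyperplanes meeting $B(0,1)$. It satisfies \eqref{L} with $s=d-1$, and $h(\cT)=0$. Take the triple given by Proposition \ref{good} for some $a'<\al-1$.

Let $\beta<\dim F$, or let $\beta=0$. There is a probability measure $\mu$ on a compact subset of $F$ whose local dimension is at least $\beta$ at $\mu$-a.e.\ point \cite[Chapter 10]{Fa}. Here we mean the lower local dimension if $\dim=\dimh$, and the upper one if $\dim=\dimp$.

Pick $v_0$ in the support of $\mu$ and $x_0\in g^{-1}(v_0)$. By (R2), there is a good interval $I$ of arbitrarily small scale $r$ that starts within $r/2$ of $x_0$. By (G1) and (G2), Lemma \ref{tree} applies to $I$ and $F_v$ for all $v$ in a neighbourhood of $v_0$. Restrict $\mu$ to that neighbourhood and normalize it.

The tree for $F_v$ is determined by conditions of the form $v\in g(B(X(t_J),\de^nr))$, so it depends measurably on $v$. The measure $\nu=\int\nu_{F_v}\,\mu(dv)$ is carried by $(g\circ X)^{-1}(F)$. If an interval $J$ of depth $n$ belongs to the trees of both $F_v$ and $F_{v'}$, then $|v-v'|\le C\de^n$. Hence
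\[
\nu(J)\le M^{-n}\mu\big(B(v,C\de^n)\big)\qquad\text{whenever $J$ belongs to the tree of }F_v .
\]
Let $J_n(t)$ be the interval of depth $n$ that contains $t$. Its length is $r^\al\de^{\al n}$. It follows that, for $\nu$-a.e.\ $t$, the lower (respectively, upper) limit of $\log\nu(J_n(t))/\log|J_n(t)|$ is at least $(a'+\beta)/\al$. Billingsley's lemma and its packing version (see \cite{BiP}) give $\dim(g\circ X)^{-1}(F)\ge(a'+\beta)/\al$. Let $a'\uparrow\al-1$ and $\beta\uparrow\dim F$.
\end{proof}

\section{Examples and optimality}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) The set $K$ is $s$-regular and $f$ is bi-Lipschitz on $K$, so $F$ is $s$-regular. By the open set condition, a ball of small radius $r$ meets a bounded number of the cylinders of $K$ of size comparable to $r$, and these cylinders are similar copies of $K$.

Since $f$ is $C^1$, each member of $\Tan(F)$ is the image of a member of $\Tan(K)$ under $Df(y)$ for some $y\in K$. Inside $B(0,8)$ it therefore coincides with a union of boundedly many affine images of $K$, with bounded coefficients. Thus $N_\ep(\Tan(F))\le\ep^{-C}$ for small $\ep$, and $h(F)=0$. Apply Theorem \ref{main}. If $s\le\ga$, the upper bound is $0$ and equality is automatic.

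(ii) A $C^1$ submanifold is a countable union of sets $f([0,1]^s)$, and these are of type (i).

(iii) Here $\dima F=d-1$. For each $y\in F$, the family $\Tan(F,y)$ has a single member, the boundary of the tangent cone at $y$. So $h_0(F)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $k$ be an integer with $\al\le k\le d$, and let $\pi$ be the projection onto the first $k$ coordinates. Let $0<a_1<a_2<\al$, and choose $\ep'>0$ with $\al-2\ep'>a_2$. We first construct a regular set on which $X$ spends a large set of times.

Use Proposition \ref{good} with $\cT=\{\RR^d\}$, $s=d$ and $a'=\al-\ep'$, but add one requirement to the definition of $(j+1)$-good:
\begin{equation}\label{spread}
\text{for each }y\in\RR^k,\text{ at most $\de^{-\ep'}$ children satisfy }|z_J|\le4\text{ and }|\pi z_J-y|\le100\de .
\end{equation}
We check that the proposition survives this change. By (A1), the expected number of children with $\pi z_J$ in a given ball of radius $200\de$ is at most $1+C\sum_{1\le i<L}i^{-k/\al}\le C\log L$. As in Lemma \ref{count}, this number has an exponential tail on the scale $\log L$. A union bound over $O(\de^{-k})$ balls shows that \eqref{spread} fails with probability at most $c_0/4$ when $m$ is large. So \eqref{rec} still gives $q_{j+1}\ge c_0/2$, and (R1) still holds.

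By \eqref{spread}, a good interval has at least $\de^{-(\al-2\ep')}$ good children with $|z_J|\le4$ whose points $\pi z_J$ are more than $100\de$ apart. For small $\de$ there is an integer $M'=\de^{-a}$ with $a_1<a<a_2$. Starting from a good interval, keep $M'$ such children at every node.

For a node $J$, write $\rho_J$ for its scale and $x_J=X(t_J)$. Let $K$ be the compact set of limits of the points $x_J$ along branches. The part of $K$ below $J$ lies in $B(x_J,8\rho_J)$. For siblings $J$ and $J'$ we have $|\pi x_J-\pi x_{J'}|>100\rho_J$. Hence $K$ is $a$-regular and $\pi$ is bi-Lipschitz on $K$. As in Section 3,
\[
\dimh X^{-1}(K)\ge\frac{\log M'}{\log L}=\frac a\al .
\]

If $k<d$, then $K$ is the graph of a Lipschitz map on $\pi(K)$, and this map extends to a Lipschitz map on $\RR^k$. Taking $a_1$ close to $\al$ proves (b).

For (a), take $k=d$. Let $K_0\ni0$ be a self-similar set of dimension $s$ and diameter at most $1$, with the open set condition. Let $e$ be a unit vector, and put
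\[
F'=K\cup\bigcup_J\big(x_J+20\rho_Je+\rho_JK_0\big),\qquad F=F'\cup(x+K_0).
\]
The copy of $K_0$ attached to $J$ lies at distance between $19\rho_J$ and $21\rho_J$ from $x_J$. For small $\de$, the copies attached to the strict descendants of $J$ lie in $B(x_J,9\rho_J)$. So each copy is separated from the rest of $F'$ by a distance comparable to its size.

Since $a<s$, the copies at or below $J$ have total $s$-dimensional Hausdorff measure comparable to $\sum_{n\ge0}(M')^n(\de^n\rho_J)^s\asymp\rho_J^s$. It follows that $F'$ is $s$-regular, and hence so is $F$.

It remains to bound $h(F)$. Consider a ball of radius $8R$. It meets boundedly many copies of $K_0$ of size at least $R$. As in the proof of Corollary \ref{cor}, these are described to precision $\ep R$ by one of $\ep^{-C}$ choices. The rest of $F$ in the ball is determined to precision $C\ep R$ by the scales and positions of $O(\ep^{-a})$ nodes, namely the nearby nodes with $\ep R\le\rho_J\le R$. Each position is needed only to precision $\ep R$. Therefore
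\[
\log N_\ep(\Tan(F))\le C\ep^{-a}\log(1/\ep),
\]
and $h(F)\le a<a_2$. Since $F\supset K$, this proves (a).
\end{proof}

\section{Concluding remarks}

We close with one extension and two questions.
\begin{itemize}
\item[(i)] The starting point plays no special role. By the Markov property and Fubini's theorem, the analogue of (R1) holds a.s.\ at Lebesgue-almost every time. So there is a random set of times of full measure such that Theorem \ref{main}(b) holds with $x$ replaced by $X(t)$, for every $t$ in that set.

\item[(ii)] Theorem \ref{sharp}(a) shows that $s-d+\al$ is the exact threshold for formula \eqref{formula} among $s$-regular sets, in terms of $h(F)$. It does not characterize all families for which the formula holds, since a particular family of high entropy may still obey it. We also do not know whether the lower bound alone can fail just above the threshold.

\item[(iii)] For Brownian motion in $\RR^d$ with $d\ge3$, let $\theta(\ell)$ be the essential supremum of $\sup_\Gamma\dimh X^{-1}(\Gamma)$, where $\Gamma$ ranges over graphs of $\ell$-Lipschitz functions on $\RR^{d-1}$. When $\ell$ is small, such a graph is close to a hyperplane at every scale. So Proposition \ref{cover} gives $\theta(\ell)\to1/2$ as $\ell\to0$, while Theorem \ref{sharp}(b) gives $\theta(\ell)\to1$ as $\ell\to\infty$. Is $\theta(\ell)>1/2$ for every $\ell>0$, and what is the order of $\theta(\ell)-1/2$ as $\ell\to0$?
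\end{itemize}

\end{document}
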